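\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dA}{d_{\mathrm{A}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vo}{\varpi}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vG}{\boldsymbol{\Gamma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
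\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The Dirac Green kernel at the cut locus]{The semi-classical
Dirac Green kernel at the cut locus, and the failure of Agmon's
decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the kernel of the inverse of a semi-classical Dirac operator
in $d\ge2$ dimensions whose smooth potential takes its values in a
compact part of the spectral gap. Matte and Warmt found its asymptotics
for potentials of one sign, at points joined by a unique, non-conjugate
minimizing geodesic of the Agmon metric. We obtain a complete expansion
at every pair of distinct points, without a sign condition. It shows
that the Agmon distance is the exact decay rate whenever there are at
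most three minimizing geodesics. The number three is optimal. For every
$d\ge2$ we construct a potential, independent of the semi-classical
parameter, and two points joined by four minimizing geodesics, at which
the kernel decays at a strictly larger exponential rate.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Let $d\ge2$, and let $\alpha_0,\dots,\alpha_d$ be hermitian
$(d_*\times d_*)$-matrices with $\{\alpha_k,\alpha_l\}=2\delta_{kl}$.
Their size need not be minimal. We are concerned with the Dirac operator
\begin{equation*}
D_{h,V}:=\valpha\cdot(-ih\nabla)+\alpha_0+V,\qquad h\in(0,1],
\end{equation*}
acting in $L^2(\RR^d,\CC^{d_*})$ with domain $H^1$. We make one
assumption on the potential.

\begin{hypothesis}\label{hyp}
$V\in C^\infty(\RR^d,\RR)$, and $|V|\le1-\delta$ for some $\delta>0$.
\end{hypothesis}

\noindent
The symbol of $D_{h,V}$ has the eigenvalues $V\pm\sqrt{1+|\xi|^2}$, so
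this bound says precisely that the symbol is uniformly invertible. The
operator then has a bounded inverse, whose kernel $D_{h,V}^{-1}(x,y)$ is
smooth for $x\ne y$. We ask how this kernel behaves as $h\to0$, at an
arbitrary pair of distinct points.

The answer involves the Agmon metric $\rho^2\,dx^2$, where
$\rho:=\sqrt{1-V^2}$, and its distance $\dA$. Let $\sM(x,y)$ be the set
of minimizing geodesics $\gamma:[0,\ell]\to\RR^d$ from $y$ to $x$,
parametrized by Agmon arc length, so that $\ell=\dA(x,y)$. The momentum
$\vo:=\rho^2\dot\gamma$ has Euclidean length $\rho$. The matrices
$$
\Gamma_0:=\alpha_0,\qquad\Gamma_j:=-i\alpha_0\alpha_j,\quad j=1,\dots,d,
$$
are again hermitian and satisfy the Clifford relations. Hence
$$
P_\gamma(s):=\tfrac12\big(1-V(\gamma(s))\,\Gamma_0+\vG\cdot\vo(s)\big)
$$
is an orthogonal projection of rank $d_*/2$. We define unitary matrices
$U_\gamma(s)$ and a partial isometry $M_\gamma$ by
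\begin{equation}\label{def-M}
\dot U_\gamma=\frac{i\valpha\cdot\nabla V(\gamma)}{2\rho^2(\gamma)}\,
U_\gamma,\qquad U_\gamma(0)=1,\qquad
M_\gamma:=U_\gamma(\ell)\,P_\gamma(0).
\end{equation}
Let $\Theta_\gamma\ge0$ be the Jacobian of $\exp_y$ at
$\ell\dot\gamma(0)$, computed in Agmon-orthonormal frames. We call
$\gamma$ \emph{non-conjugate} if $\Theta_\gamma>0$, and then set
$$
\mu_\gamma:=\frac{(\rho(x)\rho(y))^{\frac{d-2}2}}
{(2\pi\ell)^{\frac{d-1}2}\,\Theta_\gamma^{1/2}}.
$$
A pair of distinct points is \emph{regular} if $\sM(x,y)$ consists of a
single, non-conjugate geodesic. In that case we write $M(x,y)$ and
$\mu(x,y)$ for $M_\gamma$ and $\mu_\gamma$. The regular pairs form an
open set on which $\dA$, $M$, and $\mu$ are smooth. The end points of
a proper subarc of a minimizing geodesic always form a regular pair.

Matte and Warmt \cite[Theorem~1.3]{MW} determined the asymptotics of the
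kernel at regular pairs. They assumed in addition that $V$ is bounded
away from zero and has bounded derivatives of all orders. Our first
theorem removes all these restrictions. Given $x\ne y$, fix some $r>0$
smaller than $\dA(x,y)$ and than the injectivity radius at $y$. Let
$\Sigma$ be the Agmon sphere of radius $r$ about $y$, with Euclidean
outer unit normal $\nu$ and surface measure $dS$, and put
\begin{equation}\label{def-f}
f(z):=\dA(x,z)+\dA(z,y)-\dA(x,y),\qquad
\sI(h):=\int_\Sigma e^{-f/h}\,dS.
\end{equation}
Then $f\ge0$, and its zeros on $\Sigma$ are the points $\gamma(r)$,
$\gamma\in\sM(x,y)$. We fix $\ve>0$ so small that $(x,z)$ and $(z,y)$
are regular for all $z\in\Sigma_\ve:=\Sigma\cap\{f\le\ve\}$.

\begin{theorem}\label{thm-exp}
Assume Hypothesis~\ref{hyp} and let $x\ne y$.

\smallskip\noindent
(i) There are smooth matrix-valued functions $A_k$ on $\Sigma_\ve$ such
that, for every $N\in\NN$,
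\begin{equation}\label{exp-gen}
D_{h,V}^{-1}(x,y)=\frac{e^{-\dA(x,y)/h}}{h^d}
\Big(\sum_{k<N}h^k\!\int_{\Sigma_\ve}e^{-f/h}A_k\,dS
+\bigO\big(h^N\sI(h)\big)\Big)\alpha_0.
\end{equation}
We have $C^{-1}h^{(d-1)/2}\le\sI(h)\le C$ and
$$
A_0(z)=\mu(x,z)\,\mu(z,y)\,M(x,z)\,\big(\vG\cdot\nu(z)\big)\,M(z,y).
$$
At $z=\gamma(r)$, $\gamma\in\sM(x,y)$, this equals
$\rho(z)\mu(x,z)\mu(z,y)M_\gamma$.

\smallskip\noindent
(ii) If every $\gamma\in\sM(x,y)$ is non-conjugate, then $\sM(x,y)$ is
finite and
\begin{equation}\label{exp-nc}
D_{h,V}^{-1}(x,y)=\frac{e^{-\dA(x,y)/h}}{h^{(d+1)/2}}
\Big(\sum_{\gamma\in\sM(x,y)}\mu_\gamma M_\gamma+\bigO(h)\Big)\alpha_0,
\end{equation}
where the remainder has a full expansion in powers of $h$.
\end{theorem}

\begin{proof}
Part (ii) follows from \eqref{DK}, \eqref{watson}, and
Proposition~\ref{prop-had}. Part (i) is proved in
Subsection~\ref{ssec-lap}.
\end{proof}

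\noindent
The geodesics contribute matrices, and these might cancel. So it remains
to decide whether $\dA$ is always the true decay rate. The next two
theorems answer this question.

\begin{theorem}\label{thm-three}
Assume Hypothesis~\ref{hyp}, and let $x\ne y$ be joined by at most three
minimizing geodesics, conjugate or not. Then, for some $C>0$ and all
small $h$,
\begin{equation}\label{two-sided}
C^{-1}\sI(h)\le h^d\,e^{\dA(x,y)/h}\,\|D_{h,V}^{-1}(x,y)\|\le C\sI(h).
\end{equation}
In particular, $-h\log\|D_{h,V}^{-1}(x,y)\|\to\dA(x,y)$. The same holds
for any number of geodesics, provided that $0$ is not in the convex hull
of $\{M_\gamma:\gamma\in\sM(x,y)\}$.
\end{theorem}

\begin{proof}
See Subsection~\ref{ssec-three}.
\end{proof}

\begin{theorem}\label{thm-four}
For every $d\ge2$ there exist a smooth potential $V:\RR^d\to(-1,0)$,
constant outside a compact set, points $x\ne y$, and constants $c,C>0$
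with the following properties. The points are joined by exactly four
minimizing geodesics, all of them non-conjugate, and
$$
\|D_{h,V}^{-1}(x,y)\|\le C\,e^{-(\dA(x,y)+c)/h},\qquad h\in(0,1].
$$
\end{theorem}

\begin{proof}
This follows from Proposition~\ref{prop-exact} and \eqref{tail}.
\end{proof}

\begin{remark}
(i) If $V<0$, the Hamiltonian time of \cite{MW} is given by
$dt=-V\rho^{-2}ds$, and $P_\gamma(0)\alpha_0=-V(y)\Lambda^+(i\vo(0))$ in
the notation used there. At regular pairs, \eqref{exp-nc} is therefore
the formula of \cite{MW}. That parametrization and the projection
$\Lambda^+$ degenerate at the zeros of $V$, while \eqref{def-M} does not.

\smallskip\noindent
(ii) The potential in Theorem~\ref{thm-four} satisfies all assumptions
made on $V$ in \cite{MW}. Only the uniqueness of the geodesic is given
up. We do not determine the actual decay rate in this example.

\smallskip\noindent
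(iii) For fixed $V$ and $y$, the set of $x$ at which \eqref{two-sided}
fails has Hausdorff dimension at most $d-2$. Indeed, $\dA(\cdot,y)$ is
locally semiconcave away from $y$, and its superdifferential at $x$
contains the final momenta of all minimizing geodesics. Three points of
a sphere are never collinear. By \cite{AAC}, the set where the
superdifferential of a semiconcave function has dimension at least two
has Hausdorff dimension at most $d-2$.
\hfill$\Diamond$
\end{remark}

\begin{example}
By Theorem~\ref{thm-exp} the kernel is $\bigO(h^{-d}e^{-\dA/h})$ at every
pair of distinct points. The power of $h$ is optimal. The factor
$\rho_0(z)=\frac12(1+|z|^2)^{-1}$ describes a round sphere, on which
$x=\mathsf e_1$ and $y=-\mathsf e_1$ are antipodal. Let $Z$ be the union
of the meridians from $y$ to $x$ whose initial angle with $\mathsf e_1$
is at most $\eta$. Choose a smooth $\rho$, constant near infinity, with
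$\rho_0\le\rho<1$ and $\{\rho=\rho_0\}=Z$, and let $V=-\sqrt{1-\rho^2}$.
Then $\sM(x,y)$ consists of these meridians, so $\sI(h)$ is bounded
below. For small $\eta$ the matrices $M_\gamma$ are close to each other.
Hence \eqref{two-sided} applies.
\hfill$\Diamond$
\end{example}

The closest earlier work is \cite{MW}. The Agmon metric was used for
Dirac operators by Wang \cite{Wa}, and the spin transport is the
tunneling analogue of the one discussed in \cite{BK}. Splitting a kernel
at intermediate points in order to reach the cut locus is Molchanov's
method for heat kernels \cite{Mo}; see \cite{BBN,NS} and, for vector
bundles, \cite{Lu}. Integrals over a separating hypersurface are familiar
from \cite{HS}. Destructive interference of tunneling paths is well known
for spin systems \cite{DH,LDG}. Magnetic double wells with vanishing
eigenvalue splitting are constructed in \cite{FSW}, with a potential
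depending on the coupling constant, and in \cite{Bu}, for infinitely many
values of that constant. In Theorem~\ref{thm-four} there is no magnetic
field, and a whole matrix has to be cancelled, up to an exponentially
small error, for all small $h$ at once. We know of no earlier version of
Theorems~\ref{thm-three} and~\ref{thm-four}.

The article is organized as follows. In Section~\ref{sec-wave} we write
the Green kernel as the Laplace transform, in $1/h$, of the fundamental
solution of a symmetric hyperbolic system whose travel time is $\dA$.
Hadamard's parametrix then takes the place of the complex phase Fourier
integral operators of \cite{MW}. Section~\ref{sec-asymp} completes the
proofs of Theorems~\ref{thm-exp} and~\ref{thm-three}.
Theorem~\ref{thm-four} amounts to saying that a signal sent from $y$
is not felt at $x$ until some time after $\dA(x,y)$. In
Section~\ref{sec-formal} we make this signal vanish to infinite order at
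the arrival time. In Section~\ref{sec-exact} we make it vanish on an
interval by a Nash--Moser iteration. The wave equation estimate needed
there is proved in the appendix.

\section{Reduction to a wave equation}\label{sec-wave}

\subsection{The Green kernel as a Laplace transform}

We assume Hypothesis~\ref{hyp} throughout and abbreviate
$$
m:=\tfrac{d-1}2,\qquad B_\pm:=1\pm V\Gamma_0,\qquad
L_\lambda:=\vG\cdot\nabla+\lambda B_+.
$$
The operator $\vG\cdot\nabla$ is skew-adjoint and $B_+\ge\delta$. For
$\Re\lambda\ge1$ it follows that $\|L_\lambda^{-1}\|\le1/\delta$. Let
$K_\lambda=K_\lambda^V$ be the kernel of $L_\lambda^{-1}$. Since
$\alpha_0D_{h,V}=hL_{1/h}$,
\begin{equation}\label{DK}
D_{h,V}^{-1}(x,y)=\lambda K_\lambda(x,y)\,\alpha_0,\qquad\lambda=1/h.
\end{equation}

\begin{lemma}\label{le-crude}
For $\Re\lambda\ge1$ and $|x-y|\ge r_0>0$,
$$
\|K_\lambda(x,y)\|\le C|\lambda|^d\,e^{-(\Re\lambda-1)\dA(x,y)},
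$$
where $C$ depends on $r_0$, and on $V$ only through $\delta$. Moreover,
$K_\lambda(\cdot,y)$ is square integrable outside every neighborhood
of $y$.
\end{lemma}

\begin{proof}
Let $\psi:=(\Re\lambda-1)\min\{\dA(\cdot,y),\dA(x,y)\}$. Since
$(V\Gamma_0-\vG\cdot p)^2=V^2+|p|^2$, we have $B_+-\vG\cdot p\ge0$ for
$|p|\le\rho$. The hermitian part of $e^\psi L_\lambda e^{-\psi}$ is
therefore $(\Re\lambda)B_+-\vG\cdot\nabla\psi\ge\delta$, whence
$\|e^\psi L_\lambda^{-1}e^{-\psi}\|\le1/\delta$.

On the balls of radius $r_0/(4|\lambda|)$ about $x$ and $y$, the weight
$\psi$ varies by $\bigO(1)$. After rescaling such a ball to unit size,
$L_\lambda$ and its adjoint become $\pm\vG\cdot\nabla$ plus a uniformly
bounded matrix. By interior $L^p$ estimates, the value of a null solution
at the center is at most $C|\lambda|^{d/2}$ times its $L^2$ norm on the
original ball. Applying this in both variables gives the bound. Applying
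it in $y$ alone gives the last assertion.
\end{proof}

Let $E(t,x,y)$ be the forward fundamental solution of the symmetric
hyperbolic operator $B_+\partial_t+\vG\cdot\nabla$. This system conserves
the energy $\langle w,B_+w\rangle$, and the Laplace transform of $E$ in
$t$ is $K_\lambda$. Let $\chi_+^s(t)=t_+^s/s!$, continued analytically in
$s$. On distributions supported in a half-line $[t_0,\infty)$ we write
$\partial^{-s}$ for convolution with $\chi_+^{s-1}$. It multiplies the
Laplace transform by $\lambda^{-s}$. For $x\ne y$ we set
$$
a(\tau,x,y):=(\partial^{-m-1}E)\big(\dA(x,y)+\tau,x,y\big),
$$
so that
\begin{equation}\label{laplace}
K_\lambda(x,y)=\lambda^{m+1}e^{-\lambda\dA(x,y)}
\int e^{-\lambda\tau}a(\tau,x,y)\,d\tau.
\end{equation}
By Lemma~\ref{le-crude} and Laplace inversion, $\partial^{-d-2}a$ is a
continuous function that vanishes for $\tau\le0$ and is $\bigO(e^\tau)$,
locally uniformly in $x\ne y$. This has two consequences for real
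$\lambda\to\infty$. If $a(\cdot,x,y)$ vanishes on $(-\infty,c)$, then
\begin{equation}\label{tail}
K_\lambda(x,y)=\bigO\big(\lambda^{m+d+3}e^{-\lambda(\dA(x,y)+c)}\big).
\end{equation}
We say that $a$ is \emph{smooth on $[0,c]$} if it agrees on $(-\infty,c)$
with a function in $C^\infty([0,c])$ extended by zero. In that case
Watson's lemma gives
\begin{equation}\label{watson}
K_\lambda(x,y)\sim\lambda^me^{-\lambda\dA(x,y)}
\sum_{k\ge0}\lambda^{-k}\,\partial_\tau^ka(0,x,y).
\end{equation}

\subsection{Hadamard's parametrix}

We have $B_+B_-=\rho^2$ and $\Gamma_jB_-=B_+\Gamma_j$ for $j\ge1$. With
$\Xi:=\Gamma_0\,\vG\cdot\nabla V=-i\valpha\cdot\nabla V$ this yields
$$
\cP:=(B_+\partial_t+\vG\cdot\nabla)(B_-\partial_t-\vG\cdot\nabla)
=\rho^2\partial_t^2-\Delta+\Xi\,\partial_t.
$$
The Agmon metric is complete, and solutions of this wave equation
propagate with at most unit Agmon speed. If $F$ denotes its forward
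fundamental solution, then
\begin{equation}\label{EF}
E=(B_-\partial_t-\vG\cdot\nabla)F.
\end{equation}
Along a geodesic we have $\dot\vo=-V\nabla V/\rho^2$ and
$\frac{d}{ds}V(\gamma)=\vo\cdot\nabla V/\rho^2$. The Clifford relations
then give $\dot P_\gamma=[-\Xi/(2\rho^2),P_\gamma]$, and hence
\begin{equation}\label{intertwine}
P_\gamma(s)\,U_\gamma(s)=U_\gamma(s)\,P_\gamma(0).
\end{equation}

\begin{proposition}\label{prop-had}
Let $x\ne y$, and let all $\gamma\in\sM(x,y)$ be non-conjugate. Then
$\sM(x,y)$ is finite, $a(\cdot,x,y)$ is smooth on some interval $[0,c]$,
and
$$
a(0,x,y)=\sum_{\gamma\in\sM(x,y)}\mu_\gamma M_\gamma.
$$
Near a regular pair, $c$ can be chosen constant and $a$ is smooth in all
its variables. In particular, \eqref{watson} is locally uniform on the
set of regular pairs.
\end{proposition}

\begin{proof}
The vectors $w_\gamma=\ell\dot\gamma(0)$ form a compact set. It is
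discrete by the inverse function theorem, and hence finite.

We use Hadamard's construction, see \cite[\S17.4]{Ho2} and
\cite[Chapter~2]{BGP}, and carry it out on the tangent space, in the
spirit of \cite{Be}. Let $\Omega\subset T_y\RR^d$ be the open star-shaped
set of all $w$ such that $\exp_y$ has no critical point on $[0,w]$. We
pull $\cP$ back to $\RR\times\Omega$. Let $\phi(w)$ be the Agmon length
of $w$, let $\Theta$ be the Jacobian of $\exp_y$, and let
$$
E_k=2^{-2k-1}\pi^{-m}\,\chi_+^{k-m}(t^2-\phi^2)
$$
be the Riesz distributions supported in the forward cone. Away from the
vertex one computes
\begin{gather*}
\cP(uE_k)=(\cP u)E_k+\rho^2(\cT u+ku)E_{k-1},\\
\cT:=t\partial_t+\phi\partial_\phi
+\tfrac12\big(\phi\partial_\phi\log(\Theta\rho^{2-d})\big)
+\frac{t\,\Xi}{2\rho^2}.
\end{gather*}
The zeroth order part of $\cT$ is smooth and vanishes at the origin.
Therefore the transport equations
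$$
\cT u_0=0,\quad u_0(0,0)=\rho(y)^{d-2},\qquad
(\cT+k)u_k=-\rho^{-2}\cP u_{k-1},\quad k\ge1,
$$
have unique smooth solutions on $\RR\times\Omega$. Hadamard's identity
states that $\cP\sum_{k\le N}u_kE_k$ equals $(\cP u_N)E_N$ plus the
Euclidean delta function at the vertex. Integrating the first transport
equation along the cone gives
\begin{equation}\label{u0}
u_0(\ell,w_\gamma)=(\rho(x)\rho(y))^{\frac{d-2}2}\,
\Theta_\gamma^{-1/2}\,U_\gamma(\ell).
\end{equation}

Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ near all segments
$[0,w_\gamma]$. Let $F_N(t,z)$ be the sum of $\chi\sum_{k\le N}u_kE_k$
over the preimages of $z$ under $\exp_y$. Then $\cP(F-F_N)=R_1+R_2$. The
term $R_1$ is of class $C^{N-d}$ and vanishes for $t<\dA(z,y)$. The term
$R_2$ is supported at points $(t,\exp_yw)$ with $t\ge\phi(w)$ and
$w\in\supp d\chi$. For these $w$ we have
$$
\phi(w)+\dA(x,\exp_yw)\ge\ell+2c
$$
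with some $c>0$, because the left side equals $\ell$ only on the segments
$[0,w_\gamma]$. So $R_2$ has no influence near $x$ for $t\le\ell+c$. In
that region, energy estimates show that $F-F_N$ has as many continuous
derivatives as we wish when $N$ is large.

Near $w_\gamma$ we factor
$\chi_+^{k-m}(t^2-\phi^2)=(t+\phi)^{k-m}\chi_+^{k-m}(t-\phi)$. By
\eqref{EF} and Taylor's formula, $E(\ell+\tau,x,y)$ is, for $\tau<c$, a
finite sum $\sum_kb_k\chi_+^{k-m-1}(\tau)$ plus an arbitrarily smooth
remainder supported in $\tau\ge0$. Thus $a$ is smooth on $[0,c]$, and
$$
a(0,x,y)=b_0=\sum_\gamma\tfrac12(2\pi\ell)^{-m}
\big(B_-(x)+\vG\cdot\vo(\ell)\big)\,u_0(\ell,w_\gamma).
$$
The bracket is $2P_\gamma(\ell)$, so \eqref{intertwine} and \eqref{u0}
give the stated value. Near a regular pair the $u_k$ depend smoothly on
$y$, and $R_1$ is $C^{N-d}$ in $(t,z,y)$. This proves the remaining
assertions.
\end{proof}

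\section{Asymptotics at an arbitrary pair of points}\label{sec-asymp}

\subsection{Proof of Theorem~\ref{thm-exp}(i)}\label{ssec-lap}

Let $w$ be equal to $K_\lambda(\cdot,y)$ outside $\Sigma$ and to zero
inside. Then $w\in L^2$ and
$L_\lambda w=(\vG\cdot\nu)K_\lambda(\cdot,y)\,dS$. Consequently,
$$
K_\lambda(x,y)=\int_\Sigma K_\lambda(x,z)\,\big(\vG\cdot\nu(z)\big)\,
K_\lambda(z,y)\,dS(z).
$$
By Lemma~\ref{le-crude}, the set $\Sigma\setminus\Sigma_\ve$ contributes
$\bigO(\lambda^{2d}e^{-\lambda(\ell+\ve)})$. On $\Sigma_\ve$ we insert
\eqref{watson} for both kernels and multiply the two series. Near a zero
$z_0$ the function $f$ is smooth and non-negative, so
$f\le C|z-z_0|^2$ there. This gives $\sI(h)\ge h^m/C$, and the
exponentially small term is absorbed in the remainder. With \eqref{DK} we
obtain \eqref{exp-gen} and the formula for $A_0$.

At $z=\gamma(r)$, Gauss' lemma gives $\vo(r)=\rho\nu$. For
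$P=P_\gamma(r)$ it follows that
$P(\vG\cdot\nu)P=\frac12P\{2P-1,\vG\cdot\nu\}P=\rho P$. By
\eqref{intertwine},
$$
M(x,z)(\vG\cdot\nu)M(z,y)
=U_\gamma(\ell)U_\gamma(r)^{-1}P(\vG\cdot\nu)P\,U_\gamma(r)
=\rho(z)M_\gamma.
$$
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm-three}}\label{ssec-three}

The upper bound follows from \eqref{exp-gen}. As $h\to0$, every weak
limit point of the probability measures $\sI(h)^{-1}e^{-f/h}dS$ is
supported in $\{f=0\}$. Hence every limit point of
$h^de^{\ell/h}\sI(h)^{-1}D_{h,V}^{-1}(x,y)\alpha_0$ is a positive
multiple of an element of the convex hull of the compact set
$\{M_\gamma\}$. If that hull does not contain $0$, the lower bound
follows.

It remains to show that the matrices $M_j$ of at most three distinct
minimizing geodesics $\gamma_j$ are linearly independent. The kernel of
$M_j$ is that of $P_{\gamma_j}(0)$, and its range is that of
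$P_{\gamma_j}(\ell)$. For $j\ne k$ and $s\in\{0,\ell\}$, the matrix
$$
P_{\gamma_j}(s)-P_{\gamma_k}(s)=\tfrac12\vG\cdot(\vo_j(s)-\vo_k(s))
$$
is invertible, because the momenta differ. So any two of the kernels
intersect trivially, and so do any two of the ranges. This settles the
case of one or two geodesics. Suppose that $c_1M_1+c_2M_2+c_3M_3=0$, and
take $0\ne\xi\in\ker M_3$. Then $c_1M_1\xi=-c_2M_2\xi$ lies in two ranges
and must vanish. Since $M_1\xi\ne0\ne M_2\xi$, we get $c_1=c_2=0$, and
then $c_3=0$.\qed

\section{Four geodesics whose expansions cancel}\label{sec-formal}

\subsection{Symmetric potentials}

From now on $x=\mathsf e_1$ and $y=-\mathsf e_1$. We call a function of
$z\in\RR^d$ \emph{symmetric} if it is even in each of $z_2,\dots,z_d$.

Let $\cA$ be the real Clifford algebra with $d+1$ anticommuting
generators of square one. For real $\lambda\ge1$, the free inverse
$(\lambda-\vG\cdot\nabla)(\lambda^2-\Delta)^{-1}$ has norm $1/\lambda$,
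so the Neumann series of $L_\lambda^{-1}$ in $\lambda V\Gamma_0$
converges. It shows that $K_\lambda$ is the image of an $\cA$-valued
kernel which does not depend on the representation. To prove
Theorem~\ref{thm-four} we may therefore use a faithful representation and
identify $\cA$ with the real algebra generated by
$\Gamma_0,\dots,\Gamma_d$.

Let $\iota_j$ be the automorphism of $\cA$ which changes the sign of
$\Gamma_j$ and fixes the other generators. Let $\av$ be the average over
the group generated by $\iota_2,\dots,\iota_d$. It projects $\cA$ onto
$$
\cA_0:=\operatorname{span}_\RR\{1,\Gamma_0,\Gamma_1,\Gamma_0\Gamma_1\}.
$$
If $V$ is symmetric and $j\ge2$, then reflecting the $j$-th coordinate
of both arguments of $K_\lambda$, $a$, or $M$ amounts to applying
$\iota_j$. In particular,
$$
e_V(\tau):=a(\tau,x,y)
$$
takes its values in the four-dimensional space $\cA_0$.

We identify the real algebra generated by $\Gamma_0,\Gamma_1,\Gamma_2$
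with the complex $(2\times2)$-matrices, sending these generators to the
Pauli matrices $\sigma_3,\sigma_1,\sigma_2$. In this section $i$ thus
stands for $\Gamma_0\Gamma_1\Gamma_2$. On this subalgebra $\av$ is the
entrywise real part, and $\cA_0$ consists of the real matrices.

Let $V=-\cos\theta$ be symmetric, with $0<\theta<\pi/2$. Let $\gamma$ be a
geodesic in the $(z_1,z_2)$-plane with tangent angle $\beta(s)$. Then
$\nabla V(\gamma)$ lies in that plane, and
$$
P_\gamma=\xi\xi^*,\qquad
\xi=\big(e^{-i\beta/2}\cos\tfrac\theta2,\;
e^{i\beta/2}\sin\tfrac\theta2\big)^\top.
$$
By \eqref{intertwine}, $U_\gamma(s)\xi(0)=e^{i\Phi(s)}\xi(s)$ with a real
phase $\Phi$. Let $\partial_\perp$ be the derivative in the direction
$(-\sin\beta,\cos\beta)$. The geodesic equation gives
$\rho^3\dot\beta=\cos\theta\,\partial_\perp V$. We also have
$\xi^*\Xi\xi=-i\rho\,\partial_\perp V$ and
$\xi^*\dot\xi=-\frac i2\dot\beta\cos\theta$. Therefore
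$2\dot\Phi=\dot\beta(\sin^2\theta/\cos\theta+\cos\theta)$, that is,
\begin{equation}\label{phase}
\Phi_\gamma:=\Phi(\ell)=\int_\gamma\frac{d\beta}{2\sqrt{1-\rho^2}}.
\end{equation}
Suppose that $\theta$ has the same value $\theta_0$ at both end points,
and that $\beta$ runs from $\beta_0$ to $-\beta_0$. With
$T:=\operatorname{diag}(\cos\frac{\theta_0}2,\sin\frac{\theta_0}2)$ we
obtain
\begin{equation}\label{M-plane}
M_\gamma=e^{i\Phi_\gamma}\xi(\ell)\xi(0)^*
=e^{i\Phi_\gamma}\,T(\cos\beta_0+\sigma_1+i\sin\beta_0\,\sigma_3)T.
\end{equation}

\subsection{Cancellation of the leading term}

\begin{proposition}\label{prop-geo}
There is a symmetric smooth potential $V^\circ:\RR^d\to(-1,0)$, constant
near infinity and equal to a constant $-\cos\theta_0$ near $x$ and $y$,
with the following properties. The set $\sM(x,y)$ consists of two
non-conjugate geodesics $\gamma_1,\gamma_2$ in the upper half of the
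$(z_1,z_2)$-plane and their two mirror images. The tangent angle of
$\gamma_j$ runs from $\beta_j:=\arctan j$ to $-\beta_j$, and
$$
e^{i\Phi_{\gamma_j}}=(-1)^j\,i,\qquad
\mu_{\gamma_1}\sin\beta_1=\mu_{\gamma_2}\sin\beta_2.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the curves, and $\rho$ along them.}
Fix a smooth, even, concave function $g$ on $[-1,1]$ which equals $1-|t|$
for $|t|\ge3/4$ and is constant on $[-1/4,1/4]$. Fix also a non-negative
bump in $C_0^\infty((0,1))$ whose slope lies in $[-1,1]$, equals $1$ on
some interval, and equals $-1$ on a later interval. For $j=1,2$, we
obtain $g_j$ from $jg$ by adding $N$ consecutive copies of this bump over
$[-1/4,0]$, each shrunk by the factor $1/(4N)$ in both directions. Let
$\gamma_j$ be the graph of $g_j$. The two graphs meet only at $x$
and $y$.

Let $\ve>0$ be small and $\ve_j\in[\ve,2\ve]$. On $\gamma_j$ we prescribe
$\rho=\ve$, except in the bumps. In each bump, $\rho$ rises smoothly to
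$\ve_j$ along the straight piece of slope $1$, and returns to $\ve$ along
the straight piece of slope $-1$. Between these pieces the tangent turns
by $-\pi/2$. The integral \eqref{phase} thus equals
$$
-\frac{\beta_j}{\sqrt{1-\ve^2}}-\frac{N\pi}4
\bigg(\frac1{\sqrt{1-\ve_j^2}}-\frac1{\sqrt{1-\ve^2}}\bigg).
$$
Given $\ve$, we take $N$ large and choose $\ve_1,\ve_2$ so that the phases
have the required values modulo $2\pi$. We then raise $\rho$ on the
horizontal piece over $(0,1/4)$ of one of the curves, until both have the
same weighted length $\ell=\int\rho\,|dz|$. This does not affect the
phases, and it can be done with $\rho\le C\ve$. Here and in Step~2,
$C$ is independent of $\ve$ and $N$.

\emph{Step 2: extension of $\rho$.}
We regard $\rho$ and $\beta$ on $\gamma_j$ as functions of $z_1$, and let
$\ell_j(z_1)$ be the weighted arc length. Consider the functions
$\ve|z-y|$ and $\ell-\ve|z-x|$ on the balls of radius $1/4$ about $y$ and
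$x$, and the functions
$$
\ell_j(z_1)+(\rho\sin\beta)(z_1)\,\kappa\,
\sin\frac{z_2-g_j(z_1)}{\kappa},\qquad j=1,2,
$$
together with their mirror images. For small $\kappa>0$, their values and
gradients are bounded by $C\ve$. On the corresponding curves, each of them
equals the weighted arc length, and its gradient is $\rho$ times the unit
tangent.

We glue these functions by a symmetric, compactly supported partition of
unity near the four curves. It can be chosen independent of $\ve$ and
$N$, and such that only the first two functions are used within distance
$1/8$ of $y$ and $x$. The result is a compactly supported function $\vp$
with the same values and gradients along the curves, and
$|\nabla\vp|\le C\ve$. We now fix $\ve$ so that $C\ve\le1/2$. The function
$|\nabla\vp|^2$ is smooth, since it is constant near $x$ and $y$.

Let $Z$ be the union of the four curves and the closed balls of radius
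$1/8$ about $x$ and $y$. Choose a smooth symmetric
$\psi:\RR^d\to[0,1/4]$, constant near infinity, whose zero set is $Z$.
Let $\psi_j$ be the squared distance to $\gamma_j$ and its mirror image,
multiplied by a symmetric cut-off function concentrated near a point of
the horizontal piece of $\gamma_j$ and its mirror image. For
$R_1,R_2\ge0$ put
$$
\rho^2:=|\nabla\vp|^2+\psi+\tfrac14\big(1-e^{-R_1\psi_1-R_2\psi_2}\big),
\qquad V^\circ:=-\sqrt{1-\rho^2}.
$$
Then $0<\rho^2\le3/4$, and $\rho$ has the prescribed values on the curves.
Since $\rho\ge|\nabla\vp|$, every path from $y$ to $x$ has Agmon length at
least $\vp(x)-\vp(y)=\ell$. Equality holds exactly if the path stays in
$Z$ and moves in the direction of $\nabla\vp$. Hence $\sM(x,y)$ consists
of our four curves, for all $R_1,R_2\ge0$.

\emph{Step 3: the amplitudes.}
By symmetry, the normal Jacobi equation along $\gamma_j$ splits into
$d-1$ scalar equations. The last term in $\rho^2$ vanishes to second
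order on $\gamma_j$. By the formula for the curvature under a conformal
change, each equation therefore has the form
$$
\ddot J+(k-R_jk_1)J=0,\qquad J(0)=0,\quad\dot J(0)=1.
$$
Here $k$ and $k_1$ do not depend on $R_1,R_2$, and $k_1\ge0$,
$k_1\not\equiv0$. Let $G(\cdot,s')$ solve the equation for $R_j=0$ with
data $(0,1)$ at $s'$. Then
$$
J(s)=G(s,0)+R_j\int_0^sG(s,s')\,k_1(s')\,J(s')\,ds'.
$$
Since $\gamma_j$ is minimizing, $J>0$ on $(0,\ell)$, and $G(s,s')>0$
whenever $0<s-s'<\ell$. It follows that $J\ge G(\cdot,0)$, and then that
$J(\ell)\ge cR_j$ for some $c>0$. So $\Theta_{\gamma_j}$, the product of
the numbers $J(\ell)/\ell$, is positive for $R_j>0$ and tends to infinity
with $R_j$. Thus $\mu_{\gamma_j}$ is a positive continuous function of
$R_j>0$ alone, which tends to zero. Suitable $R_1,R_2>0$ give
$\mu_{\gamma_1}\sin\beta_1=\mu_{\gamma_2}\sin\beta_2$.
\end{proof}

Put $S:=T\sigma_3T$. By \eqref{M-plane},
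$\av M_{\gamma_j}=(-1)^{j+1}\sin\beta_j\,S$, and the mirror images have
the same averages. Proposition~\ref{prop-had} now gives
$e_{V^\circ}(0)=0$.

\subsection{Cancellation to all orders}

We next look for perturbations of $V^\circ$ that act on all four
components of $e_V$. For $z$ near an interior point of $\gamma_j$ let
$$
Y(z):=M(x,z)\,\Gamma_0\,M(z,y).
$$
Since $P_\gamma\Gamma_0P_\gamma=-VP_\gamma$, we have
\begin{equation}\label{Y-axis}
\av Y=(-1)^j\,V\sin\beta_j\;S\qquad\text{on }\gamma_j.
\end{equation}

\begin{lemma}\label{le-span}
There are interior points $p_1\in\gamma_1$ and $p_2\in\gamma_2$
arbitrarily close to $y$, and $p_3\in\gamma_1$ arbitrarily close to $x$,
such that $S$ and the three matrices $\av\partial_\perp Y(p_l)$ form a
basis of $\cA_0$.
\end{lemma}

\begin{proof}
For $z$ near $y$ and $\omega=(z-y)/|z-y|$ we have
$2M(z,y)=1+\cos\theta_0\,\Gamma_0+\sin\theta_0\,\vG\cdot\omega$. Since
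$\gamma_j$ is non-conjugate, the derivative of $M(x,\cdot)$ stays bounded
as $z\to y$ along $\gamma_j$. In this limit, with $\omega^\perp$ the
direction of $\partial_\perp$,
$$
2|z-y|\,\partial_\perp Y(z)\longrightarrow
\sin\theta_0\,M_{\gamma_j}\Gamma_0\,\vG\cdot\omega^\perp
=-iM_{\gamma_j}(1-\cos\theta_0\,\sigma_3).
$$
We used $\Gamma_0\,\vG\cdot\omega^\perp=-i\,\vG\cdot\omega$ and
$M_{\gamma_j}(2P_{\gamma_j}(0)-1)=M_{\gamma_j}$. In the same way,
$2|x-z|\,\partial_\perp Y(z)$ tends to
$-i(1-\cos\theta_0\,\sigma_3)M_{\gamma_1}$ as $z\to x$ along $\gamma_1$.
By \eqref{M-plane}, the real parts of the three limits are, up to signs
and the outer factors $T$,
$$
(\cos\beta_j+\sigma_1)(1-\cos\theta_0\,\sigma_3),\quad j=1,2,\qquad
(1-\cos\theta_0\,\sigma_3)(\cos\beta_1+\sigma_1).
$$
As $\cos\beta_1\ne\cos\beta_2$, the span of these matrices and $\sigma_3$
contains $1$. It then contains $\sigma_1\pm\cos\theta_0\,\sigma_1\sigma_3$,
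so it is all of $\cA_0$. Linear independence persists near the limit.
\end{proof}

We fix such points in the neighborhoods of $y$ and $x$ where $V^\circ$ is
constant and the geodesics are straight. Let $\cB_l$ be small closed
balls of equal radius about $p_l$, and let $\cB$ be the union of these
and their mirror images. The six balls are disjoint, avoid $x$ and $y$,
and meet one geodesic each. In $\cB_l$ we use Euclidean coordinates
$(s,u)\in\RR\times\RR^{d-1}$ centered at $p_l$. The geodesic is the axis
$\{u=0\}$, $\partial_{u_1}=\partial_\perp$, and $u_k=z_{k+1}$ for $k\ge2$.
We take the balls so small that the following holds.
\begin{enumerate}
\item[(a)] For all continuous weights $w_l\ge0$, $w_l\not\equiv0$, on the
three axes, $S$ and the integrals
$\int w_l\av\partial_\perp Y(s,0)\,ds$ form a basis of $\cA_0$.
\item[(b)] For $z\in\cB$ the pairs $(x,z)$ and $(z,y)$ are regular, and
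the Hessian $f''_{uu}$ of the function in \eqref{def-f} is positive
definite.
\end{enumerate}
On the axes, $f''_{uu}$ is the index form of broken Jacobi fields. It is
positive definite because the geodesics are minimizing and non-conjugate,
and it is diagonal by symmetry. We also fix a smooth function
$\zeta(s)\ge0$, $\zeta\not\equiv0$, supported in the middle quarter of
the axes.

Let $\sW$ be the space of real, symmetric, smooth functions that are
supported in $\cB$ and are $\bigO(|u|^3)$. We write $\|\cdot\|_k$ for the
$C^k$ norm and call $V\in V^\circ+\sW$ \emph{admissible} if
$\|V-V^\circ\|_2\le\eta_0$. The constant $\eta_0>0$ is chosen as follows.

The four curves are geodesics for every such $V$. If $V\to V^\circ$ in
$C^2$, then the geodesic flows converge locally in $C^1$, and minimizing
geodesics accumulate only at minimizing geodesics. By the inverse
function theorem we can thus choose $\eta_0$ so that admissible
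potentials have values in $(-1,0)$, have the same set $\sM(x,y)$, and
satisfy (b). We can even arrange that (b) holds when $\dA(x,z)$ and
$\dA(z,y)$ are computed from two different admissible potentials.

Along the four geodesics, the amplitudes $\mu$, the $1$-jets of
$M(x,\cdot)$ and $M(\cdot,y)$, and the $2$-jets of the two distances are
determined by the $2$-jet of $V$ there. They are therefore the same for
all admissible $V$. In particular,
\begin{equation}\label{e0}
e_V(0)=0\qquad\text{for every admissible }V.
\end{equation}

\begin{proposition}\label{prop-flat}
There is $V^\flat\in V^\circ+\sW$ with
$\|V^\flat-V^\circ\|_2\le\eta_0/2$ such that $e_{V^\flat}$ vanishes to
infinite order at $\tau=0$.
\end{proposition}

\begin{proof}
Put $b_k(V):=\partial_\tau^ke_V(0)\in\cA_0$. For admissible $V$ and $V+W$
the resolvent identity reads
\begin{equation}\label{resolvent}
K^{V+W}_\lambda(x,y)-K^V_\lambda(x,y)
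=-\lambda\int K_\lambda^{V+W}(x,z)\,W(z)\Gamma_0\,K_\lambda^V(z,y)\,dz.
\end{equation}
We apply $\av$ and insert \eqref{watson}. This shows that
$\sum_k(b_k(V+W)-b_k(V))\lambda^{-k}$ is the asymptotic expansion of
\begin{equation}\label{born}
-2\lambda^{m+1}\sum_{l=1}^3\int_{\cB_l}W\,e^{-\lambda f}
\big(\mu(x,z)\mu(z,y)\av Y(z)+\bigO(1/\lambda)\big)\,dz.
\end{equation}
Here quantities attached to $(x,z)$ refer to $V+W$, and those attached to
$(z,y)$ refer to $V$. By (b), $f\ge c|u|^2$. Laplace's method in the $2m$
variables $u$ yields three facts, for every $k\ge1$.
\begin{enumerate}
\item If $W=\bigO(|u|^{2k+1})$, then \eqref{born} is
$\bigO(\lambda^{1/2-k})$. So $b_0,\dots,b_{k-1}$ do not change.
\item Let $W=t_l\zeta(s)u_1^{2k+1}$ near the axis of $\cB_l$, $l=1,2,3$.
Modulo $\RR S$, the function $\av Y$ vanishes on the axes, by
\eqref{Y-axis}. Since $f''_{uu}$ is diagonal there, $b_k$ changes by
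$$
-\sum_lt_l\int w_l\av\partial_\perp Y(s,0)\,ds\quad\text{modulo }\RR S.
$$
Each $w_l$ is $\zeta$ times a positive function independent of $V$
and $W$.
\item Let $W=t\zeta(s)u_1^{2k+2}$ near the axis of $\cB_1$, and $W=0$ on
$\cB_2\cup\cB_3$. By \eqref{Y-axis}, $b_k$ changes by $tc_kS$, where
$c_k\ne0$ is independent of $V$ and $W$.
\end{enumerate}
Suppose that $b_0,\dots,b_{k-1}$ vanish. By (a), a perturbation of type
(2) followed by one of type (3) makes $b_k$ vanish as well. The required
numbers $t_l$ do not depend on how the first perturbation is cut off in
$u$, and $t$ does not depend on how the second is cut off. Cutting off to
sufficiently thin tubes, we ensure that their sum $W_k\in\sW$ satisfies
$\|W_k\|_{2k}\le2^{-k-1}\eta_0$. Then
$V^\flat:=V^\circ+\sum_{k\ge1}W_k$ converges in $C^\infty$, and
$b_k(V^\flat)=0$ for all $k$ by (1).
\end{proof}

\section{Exact cancellation}\label{sec-exact}

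\subsection{Tame estimates}

In this section $V$ ranges over admissible potentials close to $V^\flat$,
and non-integer indices of norms are rounded up. We call a family of
smooth functions $F_V$ on a fixed product of closed balls \emph{tame} if
there are $q$, $\eta>0$, and constants $C_k$ such that
\begin{equation}\label{tame}
\|F_V\|_k\le C_k\big(1+\|V\|_{3k/2+q}\big),\qquad k\ge0,\quad
\|V-V^\flat\|_q\le\eta.
\end{equation}
After an increase of $q$, any given finite number of derivatives of $F_V$
is uniformly bounded. We shall use the interpolation inequalities for
$C^k$ norms and the following estimates from \cite[Appendix~A]{Ho1}:
\begin{gather*}
\|FG\|_k\le C_k(\|F\|_k\|G\|_0+\|F\|_0\|G\|_k),\\
\|F\circ G\|_k\le C_k(\|F\|_k+\|F\|_1\|G\|_k),\qquad
\|G^{-1}\|_k\le C_k(1+\|G\|_k).
\end{gather*}
In the second line $\|G\|_1$ is assumed bounded, and for the inverse map
also $\|G^{-1}\|_1$. Hence tameness is preserved by differentiation,
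products, composition, and the inversion of uniformly non-degenerate
coordinate changes.

Functions of time will be measured in the variable $v=\sqrt\tau$. For
$e\in C^\infty([0,c])$, let $|e|_k$ be the $C^k$ norm of $v\mapsto e(v^2)$
on $[-\sqrt c,\sqrt c]$. Every smooth even function of $v$ arises in this
way, and
\begin{equation}\label{radial}
|\partial_\tau e|_k\le C_k|e|_{k+2},\qquad
\big\|u\mapsto e(|u|^2)\big\|_k\le C_k|e|_k.
\end{equation}
The first bound follows from $\partial_\tau=(2v)^{-1}\partial_v$. For the
second, subtract from $e(v^2)$ its Taylor polynomial of degree less than
$k$, which is even. The $j$-th derivative of the remainder is at most
$C|e|_k|v|^{k-j}$, and the chain rule gives the claim.

\begin{lemma}\label{le-tame}
Let $p$ be an interior point of one of the four geodesics. There are a
ball about $p$ and $c>0$, independent of $V$, on which $a(\tau,z,y)$ and
$a(\tau,x,z)$ are smooth for $\tau\in[0,c]$. On this ball the families
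$$
\dA(z,y),\quad\dA(x,z),\quad a(v^2,z,y),\quad a(v^2,x,z)
$$
are tame as functions of $z$ and $v$, $v^2\le c$.
\end{lemma}

\noindent
The proof is given in Appendix~\ref{app}. The factor $3/2$ in
\eqref{tame} matters. The transport equations alone would give the
factor $2$. As {\L}ojasiewicz and Zehnder \cite{LZ} discovered, Newton's
method tolerates a proportional loss of derivatives as long as the factor
is less than $2$. We follow their idea below, but give a direct proof.

\subsection{Solution of the linearized equation}

For $W\in\sW$ we define a distribution $\cL_VW$, supported in $\tau\ge0$
and with values in $\cA_0$, by
\begin{equation}\label{def-L}
\lambda^{m+1}e^{-\lambda\ell}\int e^{-\lambda\tau}\cL_VW(\tau)\,d\tau
=-\lambda\int K^V_\lambda(x,z)\,W(z)\Gamma_0\,K^V_\lambda(z,y)\,dz.
\end{equation}
In view of \eqref{laplace} and \eqref{resolvent}, $\cL_V$ is the
linearization of $V\mapsto e_V$. Let $\cB'$ be the union of the six balls
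with their radii halved.

\begin{proposition}\label{prop-lin}
There are $c,\eta>0$ and $q\ge2$ such that the following holds for all
$V\in V^\flat+\sW$ with $\|V-V^\flat\|_q\le\eta$.

\smallskip\noindent
(i) $V$ is admissible, $e_V$ is smooth on $[0,c]$, and
$|e_V|_k\le C_k(1+\|V\|_{3k/2+q})$.

\smallskip\noindent
(ii) For every $e\in C^\infty([0,c],\cA_0)$ with $e(0)=0$ there is
$Q_Ve\in\sW$, supported in $\cB'$, such that $\cL_VQ_Ve=e$ for $\tau<c$,
and
$$
\|Q_Ve\|_0\le C|e|_0,\qquad
\|Q_Ve\|_k\le C_k\big(|e|_k+|e|_1(1+\|V\|_{3k/2+q})\big).
$$
\end{proposition}

\begin{proof}
Let $X$ be a smooth matrix function supported in a fixed compact set that
avoids $x$ and $y$. By \eqref{laplace},
$$
\int K_\lambda(x,z)X(z)K_\lambda(z,y)\,dz
=\lambda^{2m+1}e^{-\lambda\ell}\int e^{-\lambda\tau}\cJ_X(\tau)\,d\tau,
$$
where $\cJ_X$ is supported in $\tau\ge0$. A point $z$ contributes to
$\cJ_X$ only at times $\tau\ge f(z)$. For small $c$, the set
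$\{f\le2c\}\cap\supp X$ is covered by finitely many balls from
Lemma~\ref{le-tame}, uniformly in $V$. For $0\le\tau\le c$ we thus have
\begin{gather*}
\cJ_X(\tau)=\int_{f\le\tau}\kappa_X(\tau-f(z),z)\,dz,\\
\kappa_X(\tau,z):=\partial_\tau\Big(\tau\int_0^1
a((1-t)\tau,x,z)\,X(z)\,a(t\tau,z,y)\,dt\Big).
\end{gather*}
For fixed $X$, the family $\kappa_X(v^2,z)$ is tame.

Near an interior point of a straight piece of one of the geodesics,
we use coordinates $(s,u)$ as above and put
$$
H(s,u):=\int_0^1(1-t)f''_{uu}(s,tu)\,dt,\qquad\tilde u:=H^{1/2}u.
$$
Then $f=|\tilde u|^2$. On a tube whose width does not depend on $V$, the
change of coordinates $(s,u)\mapsto(s,\tilde u)$ and its inverse are tame.
They commute with the reflections of $z_3,\dots,z_d$. On the axis, $H$ is
diagonal and independent of $V$. We write $dz=\jmath\,ds\,d\tilde u$.

(i): Let $\chi$ vanish near $y$ and equal $1$ outside a small ball about
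$y$. Then
$L_\lambda(\chi K_\lambda(\cdot,y))
=(\vG\cdot\nabla\chi)K_\lambda(\cdot,y)$. Applying $L_\lambda^{-1}$ and
evaluating at $x$, we find $e_V=\partial^m\cJ_X$ for
$X=\vG\cdot\nabla\chi$. After a partition of unity, $\cJ_X(v^2)$ is a
finite sum of terms
$$
|v|^{2m}\int\!\!\int_{|\omega|\le1}
(\jmath\,\kappa_X)\big(v^2(1-|\omega|^2),s,v\omega\big)\,d\omega\,ds.
$$
The double integral is even in $v$ and tame. So $\cJ_X=\tau^mg(\tau)$,
where $g(v^2)$ is tame. Since $d=2m+1$,
$$
e_V=\partial_\tau^d\,\partial^{-m-1}(\tau^mg)
=\frac1{m!}\,\partial_\tau^d
\Big(\tau^d\int_0^1(1-t)^mt^m\,g(t\tau)\,dt\Big).
$$
Together with \eqref{radial}, this proves (i).

(ii): Let $g=(g_0,\dots,g_3)$ be a smooth $\RR^4$-valued function on
$[0,2c]$ which vanishes at $0$ and near $2c$. Define
\begin{equation}\label{ansatz}
W:=\jmath^{-1}\zeta(s)\big(\tilde u_1\,g_l(|\tilde u|^2)
+\delta_{l1}\,|\tilde u|^2g_0(|\tilde u|^2)\big)\qquad\text{in }\cB_l,
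\end{equation}
and extend it by symmetry. For small $c$, this is an element of $\sW$
supported in $\cB'$. By \eqref{def-L},
$\cL_VW=-\partial^{m+1}\cJ_{W\Gamma_0}$. Polar coordinates in $\tilde u$
give
$$
\cJ_{W\Gamma_0}(\tau)=\int_0^\tau\cK(\tau-t,t)\,g(t)\,t^m\,dt,
$$
where the linear map $\cK:\RR^4\to\cA_0$ has the columns
\begin{align*}
\cK_0(\tau,v^2)&=\int\zeta(s)\int_{S^{d-2}}
\av\kappa_{\Gamma_0}(\tau,s,v\omega)\,d\omega\,ds,\\
\cK_l(\tau,v^2)&=\frac1v\int\zeta(s)\int_{S^{d-2}}\omega_1
\av\kappa_{\Gamma_0}(\tau,s,v\omega)\,d\omega\,ds,\qquad l=1,2,3.
\end{align*}
These are computed in $\cB_1$ and $\cB_l$, respectively. The right sides
are smooth and even in $v$. Both $\cK(v_1^2,v_2^2)$ and
$(\partial_1\cK)(v_1^2,v_2^2)$ are tame.

We have $\kappa_{\Gamma_0}(0,z)=\mu(x,z)\mu(z,y)Y(z)$. By \eqref{Y-axis},
$\cK_0(0,0)$ is a non-zero multiple of $S$. Modulo $\RR S$, the columns
$\cK_l(0,0)$ are integrals as in (a). Neither that multiple nor the
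weights depend on $V$. Hence $\det\cK(0,0)$ is a non-zero constant, and
$\cK(0,\tau)^{-1}$ is uniformly bounded on $[0,c]$ if $c$ is small.

The equation $\cL_VW=e$ is equivalent to
$\partial_\tau\cJ_{W\Gamma_0}=-\partial^{-m}e$. Dividing by $\tau^m$ we
obtain the Volterra equation
\begin{multline}\label{volterra}
\cK(0,\tau)g(\tau)
+\tau\int_0^1(\partial_1\cK)((1-t)\tau,t\tau)\,g(t\tau)\,t^m\,dt\\
=-\frac1{(m-1)!}\int_0^1(1-t)^{m-1}e(t\tau)\,dt.
\end{multline}
The last integral converges because $m\ge1/2$. We multiply by
$\cK(0,\tau)^{-1}$ and set $G(v):=g(v^2)$. The equation becomes
$$
G(v)+\int_0^1R(t,v)\,G(\sqrt t\,v)\,dt=G_0(v).
$$
Here $R(t,\cdot)$ is even and tame, uniformly in $t$, and $\|R\|\le1/2$
pointwise if $c$ is small. We now fix $c$.

The Neumann series gives an even solution with
$\|G\|_0\le2\|G_0\|_0\le C|e|_0$. The $k$-th derivative of the integral is
bounded by
$$
\tfrac12\sup|G^{(k)}|+C_k\sum_{j=1}^k\|R\|_j\|G\|_{k-j},\qquad
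\|R\|_j:=\sup_t\|R(t,\cdot)\|_j.
$$
By induction on $k$, the series therefore converges in every $C^k$. By
interpolation, the last sum, with its constant, is at most
$\frac14\sup|G^{(k)}|+C_k(1+\|R\|_k)\|G\|_0$. It follows that
$$
|g|_k\le C_k\big(|e|_k+|e|_0(1+\|V\|_{3k/2+q})\big).
$$
Moreover, $e(0)=0$ and \eqref{volterra} imply $g(0)=0$.

Finally, we extend $G$ to an even function supported in $|v|<\sqrt{2c}$,
using Seeley's extension operator, which is bounded in every $C^k$. The
extension does not affect $\cL_VW$ for $\tau<c$. Let $Q_Ve$ be the
function \eqref{ansatz}. Its bounds follow from \eqref{radial} and the
product and composition estimates.
\end{proof}

\subsection{The iteration}

\begin{proposition}\label{prop-exact}
There are an admissible $V$ and $\ve>0$ such that $e_V=0$ on
$(-\infty,\ve)$.
\end{proposition}

\begin{proof}
\emph{A weak norm.}
Put $n_0:=2d+4$ and $|e|_*:=\sup_{[0,c]}|\partial^{-n_0}e|$. For
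admissible $V$, $V+W$, and any $X\in\sW$, we claim that
\begin{equation}\label{weak}
|\cL_VX|_*\le C\|X\|_0,\qquad|e_{V+W}-e_V-\cL_VW|_*\le C\|W\|_0^2.
\end{equation}
Indeed, on the line $\Re\lambda=1$ the kernels $K_\lambda(x,\cdot)$ and
$K_\lambda(\cdot,y)$ are $\bigO(|\lambda|^d)$ on $\cB$ by
Lemma~\ref{le-crude}, and $L_\lambda^{-1}$ is uniformly bounded. So the
right side of \eqref{def-L} is $\bigO(|\lambda|^{2d+1}\|W\|_0)$. The
second order remainder in the resolvent expansion is
$\bigO(|\lambda|^{2d+2}\|W\|_0^2)$. Laplace inversion gives \eqref{weak}.

Interpolating $\partial^{-n_0}e$ between $C^0$ and $C^{10n_0}$, and using
\eqref{radial}, we also get
\begin{equation}\label{interp}
|e|_0\le C\,|e|_*^{9/10}\,|e|_{18n_0}^{1/10}.
\end{equation}
We increase $q$ so that $|e_V|_{18n_0}$ is bounded for
$\|V-V^\flat\|_q\le\eta$.

\emph{Smoothing.}
Let $X\in\sW$ be supported in $\cB'$, and let $\Lambda\ge1$. We apply to
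$X$ a smooth radial Fourier cut-off at frequency $\Lambda$. In each ball
we then subtract the second order Taylor polynomial in $u$ at $u=0$.
Finally we multiply by a fixed symmetric cut-off function that is
supported in $\cB$ and equals $1$ on $\cB'$. The last two operations lose
two derivatives and leave $X$ itself unchanged. The result
$\Pi_\Lambda X\in\sW$ therefore satisfies
\begin{equation}\label{smooth}
\|\Pi_\Lambda X\|_k\le C_k\Lambda^{k+2}\|X\|_0,\qquad
\|X-\Pi_\Lambda X\|_0\le C_k\Lambda^{2-k}\|X\|_k,
\end{equation}
the second bound for $k\ge2$.

\emph{The scheme.}
Let $\chi\in C_0^\infty(\RR)$ equal $1$ on $[0,1]$, and put
$$
e^\ve(\tau):=(1-\chi(\tau/\ve))\,e_{V^\flat}(\tau).
$$
By Proposition~\ref{prop-flat}, $e^\ve\to e_{V^\flat}$ in
$C^\infty([0,c])$ as $\ve\to0$. In particular, each $|e^\ve|_k$ is bounded
uniformly in $\ve$. We solve $e_V=e^\ve$. Starting from $V_0:=V^\flat$ and
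some $\Lambda_0\ge2$, we define $\Lambda_{n+1}:=\Lambda_n^{5/3}$ and
$$
r_n:=e_{V_n}-e^\ve,\qquad X_n:=Q_{V_n}r_n,\qquad
V_{n+1}:=V_n-\Pi_{\Lambda_{n+1}}X_n.
$$
Note that $r_n(0)=0$ by \eqref{e0}. Let $A:=\max\{60,2q+6\}$. We show by
induction that, for suitable $\Lambda_0$ and $\ve$,
\begin{equation}\label{induction}
\|V_n-V^\flat\|_q\le\eta,\qquad|r_n|_*\le\Lambda_n^{-A}.
\end{equation}
The constants in the induction do not depend on $n$, $\Lambda_0$,
or $\ve$.

Assume \eqref{induction} up to the index $n$. For $j\le n$,
Proposition~\ref{prop-lin}, \eqref{interp}, and \eqref{smooth} give
\begin{equation}\label{step}
\|V_{j+1}-V_j\|_k\le C_k\Lambda_{j+1}^{k+2}\,|r_j|_*^{9/10}
\le C_k\Lambda_{j+1}^{k+2-A/2}\le C_k\Lambda_{j+1}^{k-q-1}.
\end{equation}
Summing with $k=q$ proves the first half of \eqref{induction} for $n+1$,
provided $\Lambda_0$ is large. Summing over $j<n$ gives
$\|V_n\|_k\le C_k\Lambda_n^k$ for every $k$. By
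Proposition~\ref{prop-lin} we deduce that
$\|X_n\|_k\le C_k\Lambda_n^{3k/2+q+1}$.

Since $\cL_{V_n}X_n=r_n$, the new error $r_{n+1}$ is the sum of
$\cL_{V_n}(X_n-\Pi_{\Lambda_{n+1}}X_n)$ and the quadratic remainder in
\eqref{weak}. Hence, for every $k\ge2$,
\begin{equation}\label{recursion}
|r_{n+1}|_*\le C_k\Lambda_n^{q+5-k/6}+C\Lambda_{n+1}^4\,|r_n|_*^{9/5}.
\end{equation}
As $A\ge60$, the second term is at most
$C\Lambda_{n+1}^{4-27A/25}\le C\Lambda_{n+1}^{-A-4/5}$. For a fixed large
$k$, the first term obeys a bound of the same form. We choose $\Lambda_0$
so large that the sum is at most $\Lambda_{n+1}^{-A}$. Then we choose
$\ve\in(0,c)$ so small that $|r_0|_*\le\Lambda_0^{-A}$. This proves
\eqref{induction}.

\emph{Convergence.}
Suppose that $|r_n|_*=\bigO(\Lambda_n^{-A'})$ for some $A'\ge A$. Then
\eqref{recursion}, with a larger $k$, yields
$|r_n|_*=\bigO(\Lambda_n^{-A'-4/5})$. So $|r_n|_*$ decays faster than
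every power of $\Lambda_n$. By the first inequality in \eqref{step}, $V_n$
converges in every $C^k$ to an admissible potential $V$. By \eqref{weak},
$e_V=e^\ve$ on $[0,c]$, and $e^\ve$ vanishes on $[0,\ve]$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{le-tame}}\label{app}

\noindent
We first estimate derivatives tangent to the wave front by the energy
method. We then trade one normal derivative for two tangential ones. Both
devices come from the theory of characteristic boundary value problems
\cite{Gu,Ra}. Self-adjointness of $D_{h,V}$ gives
$a(\tau,x,z)=\Gamma_0\,a(\tau,z,x)^*\,\Gamma_0$. The argument for a source
at $x$ is the same as for a source at $y$, so we treat only
$\phi:=\dA(\cdot,y)$ and $a(\tau,z,y)$.

\emph{Geometry.}
Fix $t_0>0$ with $3t_0<\phi(p)$, so small that all admissible potentials
equal the same constant on $\{\phi\le3t_0\}$. Let
$$
O_b:=\{z:\phi(z)+\dA(z,p)\le\phi(p)+b\}.
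$$
With each of its points, this set contains the minimizing geodesics from
$y$ to that point. Since $(p,y)$ is regular, we can fix $c\le t_0/6$ and
$\eta>0$ with the following property. If $\|V-V^\flat\|_4\le\eta$, then
$O_{4c}$ contains no cut point of $y$, and $\exp_y^{-1}$ has a uniformly
bounded derivative there.

Given $n\ge1$, put $\Lambda:=(1+\|V\|_{n+4})^{1/n}$. Constants may depend
on $n$ but not on $V$. By interpolation, $\|V\|_{4+j}\le C\Lambda^j$ for
$0\le j\le n$. We differentiate the geodesic equations with respect to the
initial data, apply Gronwall's inequality, and invert $\exp_y$. On
$O_{3c}\cap\{\phi\ge t_0/2\}$ this gives
\begin{equation}\label{phi-est}
|\partial^\alpha\phi|\le C\Lambda^{(|\alpha|-3)_+},\qquad|\alpha|\le n+3.
\end{equation}
In particular, $\phi$ is tame near $p$.

We use the coordinates $(\tau,z)$ with $\tau=t-\phi(z)$, and put
$w:=\partial^{-m-1}F(\cdot,\cdot,y)$. Consider the truncated backward cone
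$$
\cC:=\{t\ge t_0,\;t+\dA(z,p)\le\phi(p)+3c\}.
$$
The function $w$ vanishes for $\tau<0$. On the remaining part of $\cC$ we
have $z\in O_{3c}$, $\tau\le3c$, and $\phi\ge t_0/2$. We apply the proof of
Proposition~\ref{prop-had} with a cut-off function that equals $1$ near
$O_{3c}$ and is supported in $O_{4c}$. It shows that $w$ is $\tau_+$ times
a smooth function on $\cC$. For $t\le3t_0$, $w$ does not depend on $V$. In
the new coordinates, $\cP w=0$ reads
\begin{equation}\label{char}
\cP w=(2\nabla\phi\cdot\nabla+\Delta\phi+\Xi)\,\partial_\tau w-\Delta w=0.
\end{equation}
By \eqref{phi-est}, a derivative of order $j\le n+1$ of any coefficient is
$\bigO(\Lambda^{(j-1)_+})$.

\emph{Tangential derivatives.}
Let $Z=(\tau\partial_\tau,\partial_{z_1},\dots,\partial_{z_d})$, and let
$\nabla'$ be the gradient in $(\tau,z)$. Each $Z^\alpha w$ is again
$\tau_+$ times a smooth function. Since
$[\tau\partial_\tau,\partial_\tau]=-\partial_\tau$, the expression
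$\cP Z^\alpha w=[\cP,Z^\alpha]w$ is a sum of components of
$\nabla'Z^\beta w$ with $|\beta|\le|\alpha|$. Each is multiplied by a
derivative of a coefficient, of order at most $|\alpha|-|\beta|+1$. Hence
$$
\Lambda^{-|\alpha|}|\cP Z^\alpha w|\le
C\sum_{|\beta|\le|\alpha|}\Lambda^{-|\beta|}|\nabla'Z^\beta w|,
\qquad|\alpha|\le n.
$$
Let $\cC_t$ be the slice of $\cC$ at time $t$. The local energy inequality
for $\cP$ and Gronwall's lemma now bound
$$
\sum_{|\alpha|\le n}\Lambda^{-2|\alpha|}
\int_{\cC_t}|\nabla'Z^\alpha w|^2\,dz
$$
by a constant times its value at $t=t_0$. That value is bounded
independently of $V$. Thus
$\|\nabla'Z^\alpha w\|_{L^2(\cC)}\le C\Lambda^{|\alpha|}$.

Let $O:=O_c\cap\{\phi\ge2t_0\}$. For $z_0\in O$, the cylinder
$0\le\tau\le c$, $|z-z_0|\le c/2$ lies in $\cC$. We integrate in $\tau$ from
$0$ and use Sobolev's inequality in $z$. This proves the case $j=0$ of
\begin{equation}\label{aniso}
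|Z^\alpha\partial_\tau^jw|\le C\Lambda^{|\alpha|+2j+d}
\quad\text{on }[0,c]\times O,\qquad|\alpha|+2j+d\le n.
\end{equation}

\emph{Normal derivatives.}
The coefficients of \eqref{char} do not depend on $\tau$. Therefore
$$
(2\nabla\phi\cdot\nabla+\Delta\phi+\Xi)\,
(\tau\partial_\tau)^l\partial_\tau^{j+1}w
=\Delta\,(\tau\partial_\tau)^l\partial_\tau^jw.
$$
This is a transport equation along the geodesics from $y$. Followed
backwards from a point of $O$, they stay in $O$ until they reach
$\{\phi=2t_0\}$, near which $w$ does not depend on $V$. We apply
$\Lambda^{-|\beta|}\partial_z^\beta$, sum over $\beta$ up to the required
order, and use Gronwall's lemma. In this way \eqref{aniso} for $j$ implies
\eqref{aniso} for $j+1$. By the commutation relation, the order of the
factors in \eqref{aniso} is immaterial.

\emph{Conclusion.}
Assign the weight $1$ to each component of $Z$ and the weight $2$ to
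$\partial_\tau$. For $\tau=v^2$ we have
$$
\partial_v=2v\,\partial_\tau,\qquad
\partial_v^2=(4\tau\partial_\tau+2)\,\partial_\tau.
$$
So $\partial_v^2$ has weight $3$, and a derivative of order $k$ in $(v,z)$
has weight at most $3k/2+1$. By \eqref{EF},
$$
a(\tau,z,y)=\big((B_-+\vG\cdot\nabla\phi)\,\partial_\tau
-\vG\cdot\nabla\big)w,
$$
which adds the weight $2$. Take $n=\lceil3k/2\rceil+d+3$. The set $O$
contains a fixed ball about $p$. There, \eqref{phi-est} and \eqref{aniso}
bound the $C^k$ norm of $a(v^2,z,y)$ by
$C_k\Lambda^n=C_k(1+\|V\|_{n+4})$. This is \eqref{tame} with $q=d+7$.\qed

\end{document}
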